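# A short solution of the Ho–Zhao problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Goubault-Larrecq, Jung and Xi proved that a dcpo is not determined by its lattice of Scott-closed sets. We give a one-page proof from the definitions. Both dcpos are given by a single formula, and the isomorphism between their lattices is restriction to a subset. Short supplements show that the larger dcpo is the sobrification of the smaller, and that the same formula over $\omega_1$ gives a well-filtered counterexample.

## 1. Introduction

A *dcpo* is a poset in which every directed subset has a supremum. Directed sets are nonempty. A subset of a dcpo is *Scott closed*, or simply *closed*, if it is a lower set that contains the suprema of its directed subsets. We write $\Gamma(D)$ for the lattice of closed subsets of $D$, ordered by inclusion.

Ho and Zhao [4] asked whether $\Gamma(D)\cong\Gamma(E)$ implies $D\cong E$ for all dcpos $D$ and $E$. The main theorem of [3] says that it does not.

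**Theorem 1.** *There are countable dcpos $P$ and $Q$ with $\Gamma(P)\cong\Gamma(Q)$ and $P\not\cong Q$.*

### Previous proofs

Ho, Goubault-Larrecq, Jung and Xi [3] glue together infinitely many copies of Johnstone's dcpo [5], indexed by a tree of strings. The order on the resulting poset $\mathcal H$ is generated by three relations. It has five kinds of strict inequality, and suprema are computed by a case analysis over these. The second dcpo is the poset $\widehat{\mathcal H}$ of irreducible closed subsets of $\mathcal H$. To compare the two lattices, the authors classify these subsets, using the sobriety of the tree and a counting lemma. This example is also the one used in the recent paper [2].

Miao, Hou, Jia and Li [6] carry out an $\omega_1$-version of that construction and show that both dcpos can be well-filtered.

Chen and He [1] give counterexamples with further properties. In one of them, the larger dcpo is a countable frame. In the other it is $K\times(0,1]$, where $K$ is the pointwise ordered set of sequences in $\mathbb N_{>0}\cup\{\infty\}$ with finitely many finite entries. There the smaller dcpo is built in stages, and the main task is to show that the union of the stages is closed under directed suprema.

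### What is new

The contribution of this paper is a simpler example and proof. The statements proved are known. Section 2 is a complete proof of Theorem 1 and cites no result. It is simpler for three reasons.

* One formula defines both orders. Nothing is generated, glued or built in stages.
* One computation gives all directed suprema in both dcpos.
* The proof does not use irreducible sets or sobriety, so the classification in [3] is not needed.

Several ideas have precedents. From [3] we keep the idea of repeating Johnstone's order below every level, and of distinguishing the two dcpos by a greatest element. In place of the tree we use a pointwise ordered set of sequences, as in [1], but we require the sequences to be *nondecreasing*. This lets one inequality describe all comparisons between columns. Steps 3 and 4 below are instances of the mechanisms that [1] calls bridge density and directed lifting.

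Section 3 recovers the sharper form of the result in [3], in which $Q\cong\widehat P$. Section 4 reproves the theorem of [6]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Let $\mathbb N=\{0,1,2,\dots\}$ and $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. Let $T$ be the set of nondecreasing sequences $t=(t_0,t_1,\dots)$ in $\overline{\mathbb N}$ that take the value $\infty$, ordered pointwise. The *length* $|t|$ is the least $i$ with $t_i=\infty$. The set $T$ is countable and is closed under nonempty pointwise suprema. Also, $s\le t$ implies $|s|\ge|t|$.

Put
$$P=\mathbb N\times T\ \subseteq\ Q=\overline{\mathbb N}\times T,$$
and define
$$\boxed{\ (m,s)\sqsubseteq(n,t)\iff s\le t\ \text{ and }\ \bigl(m=n\ \text{ or }\ s_{|t|}\le n\bigr).\ }$$

We call $\{m\}\times T$ *column $m$*. Each column is a copy of $T$. Two facts are immediate from the definition:
$$(m,t)\sqsubseteq(\infty,t)\quad\text{for all } m \text{ and } t;\tag{1}$$
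$$\text{if }(m,s)\sqsubseteq(n,t)\text{ and }|s|=|t|,\text{ then }n=m\text{ or }n=\infty.\tag{2}$$

**Step 1: $\sqsubseteq$ is a partial order.** Reflexivity is clear, and antisymmetry follows from (2). For transitivity, let $(m,s)\sqsubseteq(n,t)\sqsubseteq(p,u)$. Then $s\le u$, and we may assume $m\ne p$. If $n\ne p$, then $s_{|u|}\le t_{|u|}\le p$. If $n=p$, then $m\ne n$, so $s_{|u|}\le s_{|t|}\le n=p$.

**Step 2: $P$ and $Q$ are dcpos.** For nonempty $S\subseteq T$, the point $(m,\sup S)$ is the supremum of $\{m\}\times S$ in $Q$. It is clearly an upper bound. If $(n,t)$ is another, then $\sup S\le t$. If moreover $n\ne m$, then $s_{|t|}\le n$ for all $s\in S$, and hence $(\sup S)_{|t|}\le n$.

Now let $D\subseteq Q$ be directed. Choose $(m,s)\in D$ with $|s|$ least and, subject to this, with $m=\infty$ if possible. By (2), all elements of $D$ above $(m,s)$ lie in column $m$. They form a directed cofinal subset of $D$, so $\sup D$ exists and lies in column $m$.

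Thus $Q$ is a dcpo, and $P$ is closed under directed suprema in $Q$. The argument also shows:

> $(*)$ A lower set of $P$ or of $Q$ is closed if and only if it contains $(m,\sup S)$ whenever it contains a directed set $\{m\}\times S$.

**Step 3: for every $C\in\Gamma(Q)$ and $t\in T$,**
$$(\infty,t)\in C\iff\mathbb N\times\{t\}\subseteq C.\tag{3}$$

The forward implication follows from (1). For the converse it is enough to assume that $(n,t)\in C$ for arbitrarily large $n\in\mathbb N$. When $n$ is at least as large as every finite entry of $t$, let $t[n]\in T$ be $t$ with its first $\infty$ replaced by $n$. By the definition of the order,
$$(\infty,t[n])\sqsubseteq(n,t).$$
So $C$ contains $(\infty,t[n])$ for arbitrarily large $n$. These points form a chain with supremum $(\infty,t)$, and therefore $(\infty,t)\in C$.

**Step 4: $\Gamma(P)\cong\Gamma(Q)$.** By Step 2, $C\mapsto C\cap P$ maps $\Gamma(Q)$ into $\Gamma(P)$. For $A\in\Gamma(P)$, put
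$$A^*=A\cup\{(\infty,t):\mathbb N\times\{t\}\subseteq A\}.$$

If $(k,s)\in P$ lies below $(\infty,t)\in A^*$, then $(k,s)\sqsubseteq(k,t)\in A$. Together with (1), this gives
$$A^*=\{x\in Q:P\cap{\downarrow}x\subseteq A\},$$
so $A^*$ is a lower set.

Condition $(*)$ holds for $A^*$ in the columns $m\in\mathbb N$, because $A$ is closed. Suppose that $\{\infty\}\times S\subseteq A^*$ is directed. For every $k\in\mathbb N$ we have $\{k\}\times S\subseteq A$, hence $(k,\sup S)\in A$. So $(\infty,\sup S)\in A^*$. Thus $A^*\in\Gamma(Q)$.

Clearly $A^*\cap P=A$, and (3) says that $(C\cap P)^*=C$. Both maps preserve inclusion, so they are mutually inverse lattice isomorphisms.

**Step 5: $P\not\cong Q$.** Let $\top=(\infty,\infty,\dots)\in T$. Then $(\infty,\top)$ is the greatest element of $Q$. By (2), each $(n,\top)$ with $n\in\mathbb N$ is maximal in $P$, so $P$ has no greatest element. ∎

## 3. The dcpo $Q$ is the sobrification of $P$

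A nonempty closed set is *irreducible* if it is not the union of two proper closed subsets. Write $\widehat D$ for the set of irreducible closed subsets of a dcpo $D$, ordered by inclusion. The dcpo $D$ is *sober* if every member of $\widehat D$ has the form ${\downarrow}x$. By the length of a point $(m,s)$ we mean $|s|$.

This section and the next use two elementary facts.

* In a dcpo, every element lies below a maximal element, by Zorn's lemma.
* Every infinite sequence in a finite product of well-ordered sets has an infinite nondecreasing subsequence (Dickson's lemma). For one factor, repeatedly choose a least term among those after the previous choice. For several factors, treat the coordinates in turn.

**Proposition 2.** *The dcpo $Q$ is sober, and $x\mapsto P\cap{\downarrow}x$ is an order isomorphism $Q\to\widehat P$. In particular, $\Gamma(P)\cong\Gamma(\widehat P)$ and $P\not\cong\widehat P$.*

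*Proof.* Let $C\in\Gamma(Q)$ and let $M$ be its set of maximal elements, so that $C={\downarrow}M$.

First, $M$ has only finitely many points of each length. Otherwise Dickson's lemma gives distinct points $(m_k,s^k)\in M$, $k\in\mathbb N$, with $s^0\le s^1\le\cdots$. These points are pairwise incomparable, so the $m_k$ are distinct. After discarding at most one point, we may assume that all $m_k$ are finite. Since $(m_k,s^0)\in C$ for all $k$, the proof of Step 3 gives $(\infty,s^0)\in C$. This contradicts the maximality of $(m_0,s^0)$.

Next, ${\downarrow}M'$ is closed for every $M'\subseteq M$. Let $D\subseteq{\downarrow}M'$ be directed and take $d\in D$. The set $F=M'\cap{\uparrow}d$ is finite, because its points have length at most that of $d$. Hence ${\downarrow}F$ is closed. It contains $D\cap{\uparrow}d$, so it contains $\sup D$.

Now suppose that $C$ is irreducible, and take $x\in M$. Then $C$ is the union of the closed sets ${\downarrow}x$ and ${\downarrow}(M\setminus\{x\})$. The second omits $x$, so $C={\downarrow}x$. Thus $Q$ is sober.

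Finally, the lattice isomorphism $C\mapsto C\cap P$ restricts to an order isomorphism $\widehat Q\to\widehat P$. ∎

## 4. A well-filtered counterexample

Call a dcpo *well-filtered* if the following holds in its Scott topology: whenever a closed set meets every member of a filtered family of compact upper sets, it meets their intersection.

Repeat the construction of Section 2 with entries and column labels in $[0,\omega_1]$, where $\omega_1$ plays the role of $\infty$. Sequences are still indexed by $\mathbb N$, so lengths are still finite. Call the resulting posets $P_1\subseteq Q_1$. Passing from $\omega$ to $\omega_1$ to gain well-filteredness is an idea of Zhao, Xi and Chen [7], also used in [6].

**Theorem 3.** *The dcpos $P_1$ and $Q_1$ are well-filtered, $\Gamma(P_1)\cong\Gamma(Q_1)$, and $P_1\not\cong Q_1$.*

*Proof.* Steps 1–5 apply unchanged, with countable ordinals in place of natural numbers as entries and labels. It remains to show that each $X\in\{P_1,Q_1\}$ is well-filtered.

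*Claim. If $L\subseteq X$ is nonempty and compact, then the lengths of its points have a maximum $r$, and its points of length $r$ lie in finitely many columns.*

For $i\in\mathbb N$ and $\alpha<\omega_1$, put
$$Z(i,\alpha)=\{(m,s)\in X:s_i\le\alpha\}.$$
This set is closed by $(*)$, and its points have length greater than $i$.

Suppose that the lengths in $L$ are unbounded. For each $i$ choose $(m_i,s^i)\in L$ of length greater than $i$, and put $\alpha=\sup_i (s^i)_i<\omega_1$. The closed sets $Z(i,\alpha)$ decrease with $i$, all meet $L$, and have empty intersection. This contradicts compactness, so the maximum $r$ exists.

Suppose next that $L$ contains points $x_k$, $k\in\mathbb N$, of length $r$ in distinct columns $m_k<\omega_1$. Put $\alpha=\sup_km_k<\omega_1$ and
$$B_j=Z(r,\alpha)\cup\bigcup_{k\ge j}{\downarrow}x_k .$$
A point below $x_k$ and outside column $m_k$ lies in $Z(r,\alpha)$. So on each column, $B_j$ agrees with one of the closed sets $Z(r,\alpha)$ or $Z(r,\alpha)\cup{\downarrow}x_k$. By $(*)$, $B_j$ is closed. The sets $B_j$ decrease and all meet $L$. Their intersection is $Z(r,\alpha)$, which misses $L$. This contradiction proves the claim.

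Now let $\mathcal K$ be a filtered family of compact upper sets, each meeting a closed set $A$. Choose $K_0\in\mathcal K$ so that the maximum length $r$ in $K_0\cap A$ is as small as possible. By the claim, the points of length $r$ in $K_0\cap A$ have their column labels in a finite set $F$. Put
$$E=\{(m,s)\in A:m\in F,\ |s|\le r\}.$$
By the minimality of $r$, every member of $\mathcal K$ contained in $K_0$ meets $E$. As $\mathcal K$ is filtered, every member of $\mathcal K$ meets $E$.

The set $E$ is closed under directed suprema by Step 2, and it has no infinite antichain by Dickson's lemma. So $E$ has finitely many maximal points, and every point of $E$ lies below one of them. Each $K\in\mathcal K$ is an upper set, so it contains one of these finitely many points. As $\mathcal K$ is filtered, one of them belongs to every $K\in\mathcal K$. Hence $A$ meets $\bigcap\mathcal K$. ∎

## Appendix: the positive result of [3]

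The paper [3] also proves a positive result, independent of its counterexample. For completeness we give a condensed form of its argument, with no claim of novelty.

A dcpo $D$ is *dominated* if, for every $A\in\widehat D$, the set
$$\nabla A=\{B\in\widehat D:B\subseteq{\downarrow}x\text{ for some }x\in A\}$$
is Scott closed in $\widehat D$. The result is that *dominated dcpos with isomorphic lattices of closed sets are isomorphic.*

Call $A\in\widehat D$ *special* if it belongs to every Scott-closed $\mathcal A\subseteq\widehat D$ whose join in $\Gamma(D)$ is $A$. This notion depends only on the lattice $\Gamma(D)$.

The map $x\mapsto{\downarrow}x$ from $D$ to $\widehat D$ preserves directed suprema. So for Scott-closed $\mathcal A$, the set $\bigcup\mathcal A=\{x:{\downarrow}x\in\mathcal A\}$ is closed and is the join of $\mathcal A$. It follows that every ${\downarrow}x$ is special.

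Conversely, let $D$ be dominated and let $A$ be special. The family $\nabla A$ is Scott closed and has join $A$. So $A\in\nabla A$, which means that $A={\downarrow}x$ for some $x$. Thus $D$ is isomorphic to the poset of special elements of $\Gamma(D)$. ∎
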